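\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\theoremstyle{change}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
{\theorembodyfont{\normalfont}\newtheorem{remark}[lemma]{Remark}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\NAV}{\operatorname{NAV}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sK}{\mathsf K}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Asymptotic velocity for four and for many bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Knauf, four bodies in dimension $d\ge3$ with admissible pair potentials have asymptotic velocities for almost all initial conditions.

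We show that this fails for many bodies. For every $d\ge2$ and $n\ge Cd$ there are smooth admissible pair potentials for which, on every energy surface, a set of positive measure consists of global solutions that expand faster than linearly. For four bodies we extend the theorem to the plane if the potentials decay with an exponent larger than two, and we prove an almost linear growth bound in the planar Newtonian case.
\end{abstract}

\section{Introduction}

Consider $n$ particles of masses $m_i>0$ in $\bR^d$, with Hamiltonian
\[
H(p,q)=\sum_i\frac{|p_i|^2}{2m_i}+V(q),\qquad V(q)=\sum_{i<j}V_{i,j}(q_i-q_j),
\]
on the phase space $P$ of collision-free states. Let $T^+(x)\in(0,\infty]$ be the escape time of $x\in P$. The \emph{asymptotic velocity} of $x$ is $\lim_{t\nearrow T^+(x)}q(t,x)/t$. We write $\NAV$ for the set where this limit does not exist, $\NAV_E$ for its intersection with $\Sigma_E=H^{-1}(E)$, and $\sigma_E$ for Liouville measure on $\Sigma_E$.

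For bounded long-range potentials $\NAV$ is empty, by a theorem of Derezi\'nski \cite{De}. If the potentials are singular, a close pair can supply unlimited energy. Then $\NAV$ comprises the non-collision singularities \cite{Xi,Xu} and the global solutions that expand faster than linearly, compare \cite{SX}.

\begin{definition}
For $\alpha,\vep>0$ let $U(r):=r^{-\alpha}$ for $r\le1$ and $U(r):=r^{-\vep}$ for $r\ge1$. The potential $V$ is of {\bf type} $(\alpha,\vep)$ if $V_{i,j}(q)=W_{i,j}(|q|)$ is $C^2$ on $\bR^d\setminus\{0\}$ and
\[
|\partial^\gamma V_{i,j}(q)|\le C\,U(|q|)\,|q|^{-|\gamma|}\qquad(|\gamma|\le2).
\]
As in \cite{Kn2}, it is {\bf admissible} if it is of such a type with $\alpha<2$.
\end{definition}

Knauf \cite{Kn2} showed that $\sigma_E(\NAV_E)=0$ for $n=4$, $d\ge3$, all $E$ and all admissible potentials, and left the case $d=2$ open. Non-collision singularities of four bodies had been treated by Saari \cite{Sa} and Fleischer \cite{Fl}. Quaschner \cite{Qu} recently proved improbability for singular orbits whose unbounded subsystems have four particles each and distinct asymptotic directions. Almost sure global existence for any number of Newtonian bodies is the first of Simon's problems \cite{Si}.

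The natural general form of Knauf's theorem would be that $\NAV$ is a null set for all $n$ and all admissible potentials. Our main result disproves this.

\medskip\noindent
{\bf Theorem A }
{\em There is a constant $C$ with the following property. For all $d\ge2$ and $n\ge Cd$ there are masses and an admissible potential, with $V_{i,j}\in C^\infty(\bR^d\setminus\{0\})$, such that
\[
\{x\in P\mid T^+(x)=\infty\ \text{ and }\ \|q(t,x)\|/t\to\infty\}\ \subseteq\ \NAV
\]
has positive Lebesgue measure, and positive Liouville measure on every $\Sigma_E$.}

\medskip\noindent
For four bodies we enlarge the range of the theorem.

\medskip\noindent
{\bf Theorem B }
{\em Let $n=4$, let $V$ be of type $(\alpha,\vep)$, and let $E\in\bR$.
\begin{enumerate}
\item If $d=2$, $\alpha<2$ and $\vep>2$, then $\sigma_E(\NAV_E)=0$.
\item If $d=2$, $\alpha<2$ and $\vep\ge1$, then $\sigma_E$-almost every $x\in\NAV_E$ has $T^+(x)=\infty$ and $\|q(t,x)\|=\cO(t(\log t)^\beta)$ for all $\beta>\alpha/(4-2\alpha)$.
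\item If $d\ge3$, $\alpha\le2$ and $\vep\ge1$, then $\sigma_E(\NAV_E)=0$.
\end{enumerate}}

Part 1 covers Yukawa potentials. Part 2 covers planar celestial mechanics, with any $\beta>1/2$. Part 3 covers the inverse square and Manev potentials, which are not admissible.

\begin{remark}[Scope]
The linear dependence on $d$ in Theorem A is of the right order, see Remark \ref{rem:rank}. Our constant $C$ is enormous. The potential is of type $(5/3,10^{-12})$ and is built for the purpose, so Theorem A does not decide Simon's problem. We also do not prove that $\NAV$ is null for four Newtonian bodies in the plane.\hfill$\Diamond$
\end{remark}

In the example, six particles form an \emph{engine}. When started with sufficient precision, it multiplies its speeds by at least twelve, and it can then wait for an arbitrarily long time. The other particles restore the precision by weak long-range forces, losing only a small fraction of the solutions. The errors are moved to storage particles, whose available phase space volume grows with time.

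The engine is modelled on the collinear mechanisms of Mather and McGehee \cite{MM} and of Saari and Xia \cite{SX}. Slowly spreading clusters sustained by slowly decaying forces occur in Yafaev's quantum counterexample \cite{Ya}. Rearranging cells symplectically outside a set of small measure goes back to Katok \cite{Ka}, and our use of storage resembles algorithmic cooling \cite{SV}. The proof of Theorem B builds on the messenger picture and angular momentum bounds of \cite{Kn2}, and on the flux method of \cite{FK}.

\medskip\noindent
{\bf Content}\\
Theorem B is proved in Section \ref{sec:four}. The remaining sections are independent of that proof. Section \ref{sec:engine} describes the engine, and Section \ref{sec:control} shows which maps long-range forces can realize. Section \ref{sec:proof} combines these to prove Theorem A.

\section{Almost sure existence for four bodies}\label{sec:four}

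In this section $n=4$, $\alpha\le2$ and $\vep\ge1$. We work in the center of mass frame. The projection of $\sigma_E$ to that reduced phase space is absolutely continuous, so it suffices to consider Lebesgue measure there.

We fix an orbit in $\NAV$ and call times close to $T^+$ \emph{late}. Constants may depend on the orbit. When estimating measures, we split $\NAV$ into countably many sets on which they are uniform. Norms and inner products of configurations are weighted by the masses.

\subsection{Flights, transfers and stays}

For a partition $\cC$ of the particles, $q_\cC$ is obtained from $q$ by replacing each position by the barycenter of its block. We use two known facts.
\begin{itemize}
\item (Von Zeipel's theorem, in the form \cite[Theorem 2.4.4]{Fl}, see \cite[Section 2.4]{Kn2}.) On $\NAV$ one has $\|q(t)\|/t\to\infty$ as $t\nearrow T^+$.
\item (Graf partition, \cite[Section 12.6]{Kn1}.) Fix a small $\delta_G>0$, set $f(q):=\max_\cC(\frac12\|q_\cC\|^2+\delta_G^{|\cC|})$, and call the maximizing partitions \emph{active}. In an active partition, particles of the same block have distance at most $C$, and particles of different blocks have distance at least $c>0$. Of two partitions active at the same $q$, one refines the other.
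\end{itemize}

\begin{lemma}[Expansion]\label{lem:exp}
At late times, for active $\cC$,
\begin{equation}\label{exp}
\langle q_\cC,\dot q_\cC\rangle\ge\frac{\|q\|^2}{4t}
\qquad\text{and}\qquad
\int_t^{T^+}\frac{U(\|q\|)}{\|q\|}\,ds\le C\,U(\|q(t)\|).
\end{equation}
Moreover $\|\dot q_\cC\|\to\infty$, the minimal distance $a$ of the particles tends to zero, and $\|\dot q\|\le Ca^{-\alpha/2}$.
\end{lemma}
\Proof
If $\cC$ is active at some time, then $\frac12\|q_\cC\|^2+\delta_G^{|\cC|}$ touches $f(q(t))$ from below. Its second derivative there is at least $-C$, since only forces between different blocks enter. So $f(q(t))+Ct^2$ is convex, and
\[
\langle q_\cC,\dot q_\cC\rangle\ge\big(f(q(t))-f(q(0))\big)/t-Ct.
\]
As $f=\frac12\|q\|^2+\cO(1)$ and $\|q\|/t\to\infty$, the first inequality follows. It shows that $\|\dot q_\cC\|\to\infty$, and that $\sqrt f$ eventually grows at least at unit speed, which gives the second inequality. The remaining claims follow from conservation of energy.
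\qed

We call a closest pair the \emph{binary}. Its internal angular momentum is $\cO(a^{1-\alpha/2})$, hence bounded. Its barycenter and the other two particles are the three \emph{centers}.

\begin{remark}[High dimensions]\label{rem:rank}
Lemma \ref{lem:exp} holds for all $n$ and $\vep$. For $\alpha<2$ it shows that on $\NAV$ the total angular momentum $L$ is a limit of sums of $n-2$ simple bivectors, so that $\operatorname{rank}L\le2n-4$. For $d\ge2n-2$ this defines a null set. Thus Theorem A requires $n>d/2+1$.\hfill$\Diamond$
\end{remark}

If a path $X$ satisfies $|X|\ge b$ and $\langle\dot X,e\rangle\ge w>0$ for a fixed unit vector $e$, then
\begin{equation}\label{impulse}
\int U(|X|)\,|X|^{-1}\,dt\le C\,U(b)/w.
\end{equation}

\begin{lemma}[Escape]\label{lem:escape}
Let $X$ be the difference of two centers. Suppose that at a late time $w:=|\dot X|$ satisfies $w^2\ge A\,U(|X|)$, with $A$ large. Follow the orbit through late times, in a direction in which $|X|$ initially does not decrease. As long as the third center has distance at least $c\|q\|$ from the other two, the binary remains the same pair and $\dot X$ changes by at most $w/10$.
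\end{lemma}
\Proof
Let $r$ be the initial value of $|X|$. While the conclusion holds, $|X|\ge r/2$. Also $a\ll r$: for $r\le1$ we have $a\le Cw^{-2/\alpha}\le CA^{-1/\alpha}r$, and otherwise we use $a\to0$. By \eqref{impulse} the mutual forces change $\dot X$ by at most $Cw/A$.

By \eqref{exp} the third center contributes at most $CU(\|q\|)$, evaluated at the earliest time considered. There $\|q\|\ge\max(1,cr)$, so this is at most $CU(r)^{1/2}\le Cw/\sqrt A$. A continuity argument completes the proof.
\qed

At late times active partitions have two or three blocks. A \emph{flight} is a maximal open interval on which no partition with two blocks is active. On a flight the active partition is constant and consists of the three centers. At each end, two centers form a block of the active two-block partition.

A flight is a \emph{transfer} if the two-block partitions at its ends differ. An interval between consecutive transfers is a \emph{stay}. Only one two-block partition can be active during a stay. We write $Y$ for the difference of its barycenters.

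\begin{lemma}[Flights and stays]\label{lem:flight}\quad
\begin{enumerate}
\item During a late flight the velocities of the centers vary by $\cO(1)$.
\item During a late stay both blocks have diameter $o(\|q\|)$, and $\dot Y$ varies by $\cO(1)$.
\item There are infinitely many transfers.
\end{enumerate}
\end{lemma}
\Proof
\begin{enumerate}
\item Let $v$ be the largest relative speed at some time of the flight. It is large, and one center has speed at least $v/2$ relative to both others. While the velocities have changed by less than $v/10$, the impulses involving that center are $\cO(1/v)$ by \eqref{impulse}. The relative speed of the other two either stays below a large constant or exceeds it once. In the second case \eqref{impulse} applies to them as well, in both time directions. In either case the variation is $\cO(1)$, which closes the continuity argument.
\item In a flight within a stay, the difference of two centers is bounded at both ends. By Part 1 it is $\cO(1+t)=o(\|q\|)$ in between. Thus the two blocks have distance $\asymp\|q\|$, and \eqref{exp} bounds the variation of $\dot Y$.
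\item By Part 1 and Lemma \ref{lem:exp}, no flight lasts until $T^+$. If there were finitely many transfers, Part 2 would apply to a final interval, and $\|q\|/t$ would be bounded.\qed
\end{enumerate}

\subsection{Motion of the messenger}

In a transfer $(t^-,t^+)$ we number the clusters so that the \emph{messenger} $C_2$ moves from $C_1$ to $C_3$. Let
\[
X_1:=q_{C_2}-q_{C_1},\quad X_2:=q_{C_3}-q_{C_2},\quad r_i:=|X_i|,\quad\lambda_i:=X_i\wedge\dot X_i.
\]
The \emph{size} of the transfer is $R:=r_2(t^-)$, and its \emph{speed} is $v:=\|\dot q_\cC(t^-)\|$, with $\cC=\{C_1,C_2,C_3\}$. Both tend to infinity along the orbit. With $s:=t-t^-$ and a small constant $c_0$, its \emph{middle} is the interval $c_0R/v\le s\le2c_0R/v$.

\begin{lemma}[Transfers]\label{lem:transfer}
In a late transfer $r_1\asymp1+vs$ and $|X_1+X_2|\asymp R+vs\asymp\|q\|$. From the middle on, $r_2\le C(R+s^{2/3})$. In the middle,
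\begin{equation}\label{middle}
r_1\asymp r_2\asymp R,\qquad r_2\dot r_1-r_1\dot r_2\ge cRv,\qquad|\lambda_1|+|\lambda_2|\le C.
\end{equation}
\end{lemma}
\Proof
\begin{enumerate}
\item {\em $C_1$ recedes from the others.} Put $u_i:=\dot X_i(t^-)$ and $e:=X_2(t^-)/R$, and let $\Gamma$ be the ray $-[0,\infty)e$. Since $X_2(t^+)=\cO(1)$, the vector $u_2$ is within $o(v)$ of $\Gamma$. At time $t^-$, with total mass $m$,
\[
0<\langle q_\cC,\dot q_\cC\rangle=\tfrac{m_{C_3}}{m}R\,\big\langle e,\,m_{C_1}(u_1+u_2)+m_{C_2}u_2\big\rangle+\cO(v).
\]
If $u_1+u_2$ were also within $o(v)$ of $\Gamma$, the right side would be negative. Hence
\begin{equation}\label{recede}
\operatorname{dist}(u_1+u_2,\Gamma)\ge cv\qquad\text{and}\qquad|u_1|\ge cv.
\end{equation}
This gives the claims on $r_1$ and $|X_1+X_2|$. In the middle $\dot r_1\ge cv$, while $\dot r_2\le C$ because $r_2$ later becomes bounded and $\dot X_2$ varies by $\cO(1)$. This gives the first two claims in \eqref{middle}.

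\item {\em The ends.} The internal angular momentum of $C_2\cup C_3$ is a constant multiple of $\lambda_2$, up to $\cO(1)$. Only forces from $C_1$ change it.

Suppose that $|\lambda_2(t^+)|\to\infty$ along a sequence of transfers. Then $w:=|\dot X_2(t^+)|\to\infty$. Follow the orbit for a further time $C/w$. As long as $\dot X_2$ has changed by at most $w/2$, we have $a\le C/w$ and $|X_2|\ge b:=|\lambda_2(t^+)|/(2w)\gg a$. By \eqref{impulse} the velocities change by $\cO(b^{-2}/w)=o(w)$.

So $C_2$ passes $C_3$, and a flight begins whose velocities are those of the transfer up to $o(v)$. In it $C_2$ and $C_3$ separate at high speed, and by \eqref{recede} neither meets $C_1$. This flight cannot end, a contradiction.

If $|\lambda_1(t^-)|\to\infty$, the same estimate in backward time shows that the preceding transfer ended with such a passage. Thus $\lambda_1(t^-)$ and $\lambda_2(t^+)$ are bounded.

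\item {\em The middle.} Up to the middle, the torque on $C_1\cup C_2$ is $\cO(1/R)$, so $\lambda_1$ remains bounded. From the middle on, Lemma \ref{lem:escape} shows that $\dot r_2\le Cr_2^{-1/2}$ whenever $r_2\ge R$, since otherwise $C_2$ would never reach $C_3$. Hence $r_2\le C(R+s^{2/3})$. The integrated torque on $C_2\cup C_3$ is then at most $C\int_0^\infty(R+s^{2/3})(R+vs)^{-2}ds\le C$. So $\lambda_2$ is bounded in the middle.\qed
\end{enumerate}

\subsection{Proof of Theorem B}

For $j,k\in\mathbb N_0$, let $\mathcal A$ be the set of $x\in\NAV$ for which the last time with $\|q\|\le j$ lies in $[k,k+1]$. These sets cover $\NAV$, and every orbit spends time at most one in $\mathcal A$. Since the flow $\Phi$ preserves volume, Fubini's theorem gives, for measurable $g\ge0$,
\begin{equation}\label{flux}
\operatorname{vol}\Big\{x\in\mathcal A\ \Big|\ \int_0^{T^+(x)}g(\Phi_tx)\,dt\ge1\Big\}\le\int g.
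\end{equation}
Below, $R$ and $v$ run through powers of two and describe size and speed up to a factor of two.

\begin{lemma}[Measure of transfers]\label{lem:measure}
The points of $\mathcal A$ having a late transfer of size $R$ and speed $v$, with $|\dot X_2|\le Cw$ in its middle, have measure at most $C\,R^{2-d}\,w\,v^{1-2d/\alpha}$.
\end{lemma}
\Proof
The angular momentum of the three centers is bounded. It is a linear combination of $\lambda_1$, $\lambda_2$ and $X_1\wedge\dot X_2+X_2\wedge\dot X_1$ with positive coefficients. In the middle $\dot X_i=\dot r_iX_i/r_i+\cO(1/R)$. So by \eqref{middle} the sine of the angle between $X_1$ and $X_2$ is $\cO(1/(Rv))$. Thus $(X_1,X_2,\dot X_1,\dot X_2)$ lies in a set of volume at most
\[
C\,R^{2d}(Rv)^{1-d}\cdot vR^{1-d}\cdot wR^{1-d}.
\]
Given these variables, the binary has size at most $Cv^{-2/\alpha}$ and energy in an interval of bounded length. Its volume is at most
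\begin{equation}\label{binary}
C\int_0^{Cv^{-2/\alpha}}r^{-\alpha(d-2)/2}\,r^{d-1}\,dr\le C\,v^{d-2-2d/\alpha}.
\end{equation}
Apply \eqref{flux} to $Cv/R$ times the indicator function of the resulting set.
\qed

\noindent{\bf Part 3.} With $w=v$ the bound is $CR^{2-d}v^{2-2d/\alpha}$, which is summable over $R$ and $v$. By the Borel--Cantelli lemma and Lemma \ref{lem:flight}.3, $\mathcal A$ is null.

\medskip\noindent{\bf Part 2.} The bound $Cv^{2-4/\alpha}$ is summable over the pairs with $v\ge(\log R)^\beta$. So for almost every point of $\mathcal A$, all late transfers have $v\le C(\log R)^\beta$. By \eqref{exp} and Lemma \ref{lem:flight}, $\|q(t)\|\le Cvt$ during a transfer and the following stay. Hence $\|q\|\le Ct(\log\|q\|)^\beta$ at all late times, which implies both claims.

\medskip\noindent{\bf Part 1.} Let $X$ be the shortest difference of centers, and $Y$ the vector from the barycenter of these two centers to the third. Call a state \emph{bound} if $|\dot X|^2<A\,U(|X|)$. Fix $v_0$. We claim that for all large $S$ one of the following holds:
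\begin{enumerate}
\item[(i)] the state is bound whenever $S\le\|q\|\le2S$;
\item[(ii)] there is a transfer with $v\ge v_0$, $R\le CS$, and $|\dot X_2|\le CvR/S$ in its middle.
\end{enumerate}
Suppose that (i) fails at a time $t_0$, put $w:=|\dot X(t_0)|$, and consider the last transfer that began by then. If its size is at least $cS$, it satisfies (ii). Otherwise $t_0$ comes after its middle. By Lemmas \ref{lem:flight} and \ref{lem:transfer}, Lemma \ref{lem:escape} then applies from that middle until the next transfer begins.
\begin{itemize}
\item If $|X|$ grows in backward time, then $X=\pm X_2$ in the middle, with speed $\asymp w$. We have $w(t_0-t^-)\le CR$ and $S\le Cv(t_0-t^-)$, which gives (ii).
\item If $|X|$ grows in forward time, then $X$ becomes $\pm X_1$ of the next transfer. So $w$ is comparable to the speed $v'$ of that transfer, which begins within time $C/v'$. Its size is therefore $\asymp S$, and it satisfies (ii).
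\end{itemize}

By Lemma \ref{lem:measure}, (ii) has measure at most $C\sum_{R\le CS}\sum_{v\ge v_0}(R/S)v^{2-4/\alpha}\le Cv_0^{2-4/\alpha}$.

In case (i), $|X||\dot X|\le C$. So $Y\wedge\dot Y$ is bounded, and $\frac d{dt}f(q)$ is a positive multiple of $\langle Y,\dot Y\rangle$ up to $\cO(1)$. Hence $|\dot Y|\ge v_0$ by \eqref{exp}, and $\int|\dot Y|\,dt\ge cS$. We apply \eqref{flux} with $g=C|\dot Y|/S$ on these states. For $|\dot Y|\asymp v$, the variables $(Y,\dot Y)$ contribute $CS^2(v/S)(v/S)$ to $\int g$. The variables $(X,\dot X)$ contribute $C\int_{\bR^2}U(|X|)\,dX$, which is finite as $\alpha<2<\vep$. The binary contributes $Cv^{-4/\alpha}$ by \eqref{binary}. The sum over $v\ge v_0$ is again at most $Cv_0^{2-4/\alpha}$.

By Fatou's lemma, as $S\to\infty$, the measure of $\mathcal A$ is at most $Cv_0^{2-4/\alpha}$. Now let $v_0\to\infty$.\qed

\section{A collinear engine}\label{sec:engine}

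The engine consists of two binaries $(\sP_0,\sQ_0)$ and $(\sP_1,\sQ_1)$, a messenger $\sM$ and a keeper $\sK$. The masses of $\sP_i,\sQ_i,\sM,\sK$ are $\frac25,1,1,9$. Among these particles only the pairs $(\sP_i,\sQ_i)$, $(\sP_i,\sM)$, $(\sQ_i,\sM)$ and $(\sM,\sK)$ interact. We call the binaries and $(\sM,\sK)$ the \emph{tight pairs}.

The reference motion takes place on a line, with $\sP_i$ to the left of $\sQ_i$ and $\sM$ to the left of $\sK$. Between \emph{firings} the tight pairs rest at separations where their potentials are constant.

\subsection{Kinematics}

Firing number $m\ge1$ uses the binary $(\sP,\sQ)$ with index $m$ modulo 2. It begins with the release of $\sM$ from $\sK$. Suppose that afterwards this binary, the other binary, $\sM$ and $\sK$ have velocities $-b$, $-b'$, $-(u+b)$ and $k$, where
\begin{equation}\label{cone}
0\le b<u/4,\qquad b<b'<2u,\qquad(u+b)/9<k<u/2.
\end{equation}
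The lower bound on $k$ says that the barycenter of $(\sM,\sK)$ moves to the right. In the initial rest frame of the binary, the velocities of $(\sP,\sQ,\sM)$ will change as follows:
\begin{equation}\label{events}
(0,0,-u)\to(0,-u,0)\to(35u,-15u,0)\to(-15u,-15u,20u).
\end{equation}
The first step is an elastic collision of $\sQ$ and $\sM$. In the second, the binary converts potential energy $357u^2$ into kinetic energy. The third is an elastic collision of $\sP$ and $\sM$.

Then $\sM$ catches up with $\sK$ and is stored until the next firing. Storage and release together act as an elastic collision. So the next values of $(u,b,b',k)$ are
\[
\Big(\tfrac45(20u-b)-\tfrac95k-b',\quad b',\quad b+15u,\quad\tfrac15(20u-b)+\tfrac45k\Big).
\]
The first entry lies between $12.9u$ and $16u$, and \eqref{cone} holds again. We start from $b=0$, $b'=u$, $k=u/3$ with $u$ large. The drift speeds introduced below perturb $u$ and $k$ arbitrarily little. Thus the values $u_m$ at the firings satisfy $12u_m\le u_{m+1}\le17u_m$.

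\subsection{Dynamics}

Set $a_m:=u_m^{-3/2}$ and $\theta_m:=u_m^{-7/4}\ll a_m$. For firing $m$ we add the following smooth features to the potentials. Each has width $\theta_m$ and a fixed shape up to scaling.
\begin{itemize}
\item Bumps of height $200u_m^2$, in $W_{\sQ,\sM}$ at radius $a_m$ and in $W_{\sP,\sM}$ at radius $3.3a_m$.
\item A monotone step at $2a_m$ that lowers $W_{\sP,\sQ}$ by $357u_m^2$ at all smaller radii.
\item A monotone step at $2a_m$ that raises $W_{\sM,\sK}$ at all smaller radii, by an amount $\cO(u_m^2)$ fixed below.
\end{itemize}
Initially $W_{\sM,\sK}$ has one such step, at a radius $2a_0$ with $a_0\approx100a_1$, which provides the first release. At radii $\asymp a_m$ the $j$-th derivatives are $\cO(u_m^{2+7j/4})$. This is $\cO(a_m^{-5/3-j})$ for $j\le2$, so these potentials satisfy the bounds with $\alpha=5/3$.

The engine is in \emph{state} $m$ if it has fired $m$ times and the separations of the tight pairs lie in $[a_m/2,\,1.8a_m]$. Their potentials are constant on $[a_m/10,\,2a_m]$, even after all later features have been added.

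\begin{prop}[One firing]\label{prop:fire}
Let $\rho$ be large, depending on $m$. Let $T\ge1$ and $T':=\rho^{500}T$. Suppose that at time $2T$ the engine is in state $m-1$, with positions $\cO(T)$ and tight pairs at relative rest. Reset the separation of $(\sP,\sQ)$ to $3a_m$ and that of the other binary to $a_m$, and give $(\sM,\sK)$ the outward relative speed $1/(\rho T)$. Then the last step height can be chosen so that the following holds, with constants depending on $m$.
\begin{enumerate}
\item Release, encounter and return take place at times $\asymp\rho T$. On $[T',2T']$ the engine is in state $m$ and moves freely, with $q_i=t\dot q_i+\cO(\rho T)$.
\item A perturbation of size $\beta\le(T')^{-12}$ at time $2T$, not necessarily collinear, has size $\cO((T')^{10}\beta)$ at time $T'$. The perturbed orbit meets no feature of a later firing.
\end{enumerate}
\end{prop}
\Proof
\begin{enumerate}
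\item The pair $(\sM,\sK)$ drifts to its innermost step and then descends all its steps. By \eqref{cone}, $(\sP,\sQ)$ is then to its left, and the other binary is farther left.

On its way in and out, $\sM$ crosses the bumps of the firings $l=m-2,m-4,\dots$. It has enough energy, as $u_m\ge144u_l$. The crossings are two-body events at disjoint times. Each restores the velocities and displaces the particles by $\cO(\theta_lu_l^2/u_m^2)$. The sum of these displacements is $\cO(\theta_m)$, with an absolute constant.

In units of $a_m$, and up to $\cO(\theta_m/a_m)$, the three events \eqref{events} occur with $(\sP,\sQ,\sM)$ at $(0,3,4)$, $(0,2,4)$ and $(0.7,1.7,4)$. For $u_1$ large they too are two-body events at disjoint times. The bumps reflect, since the relative kinetic energies are $u_m^2/4$ and $175u_m^2$. So \eqref{events} holds exactly, and the binary is left at relative rest with separation $a_m+\cO(\theta_m)$.

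The relative speed of $\sM$ and $\sK$ on return exceeds $19u_m$, while it was less than $2u_m$ on release. We choose the new step so that the relative speed after climbing it is $a_m/(2T')$. The climb takes time at most $2T'\theta_m/a_m\ll T'$. So on $[T',2T']$ the separation drifts from about $1.5a_m$ to about $a_m$.

\item Release and capture are two-body passages with radial speed at least $\nu:=c/T'$. A perturbation of size $\beta$ changes their energy and angular momentum by $\cO(\beta)$. With the radius as independent variable, the passage time, angle and exit velocity change by $\cO(\beta\nu^{-3})$. The encounter with the binary takes bounded time, and by Gronwall's lemma costs a constant factor. The four periods of free motion cost $\cO(T')$ each. The total is $\cO((T')^{10})$.\qed
\end{enumerate}

\section{Control by long-range forces}\label{sec:control}

\subsection{Windows and deviations}

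Put $\ell_1:=10^6$, $\ell_2:=10^{13}$ and $J:=32\ell_2$. The \emph{core} $N_J$ consists of the following $3d+10$ particles.
\begin{itemize}
\item The engine. Its line moves uniformly, so its velocities lie on a fixed affine line $\mathcal L\subseteq\bR^d$.
\item $d+1$ \emph{processors}. Processor $p$ is a pair of particles of mass 2 and common velocity $v^p$, where $v^0=0,v^1,\dots,v^d$ are affinely independent.
\item A \emph{marker} of mass 1 and velocity $0$.
\item $d+1$ \emph{helpers} of mass 1, with affinely independent velocities different from the $v^p$.
\end{itemize}
For $j=J-1,\dots,0$, the set $N_j$ consists of $N_{j+1}$ and $2|N_{j+1}|$ \emph{storage pairs}. A storage pair consists of two particles of mass 2 that have a common velocity $v^p$ and do not interact with each other. At each level all $p$ occur.

We call $N_0$ the \emph{main system}. We choose the velocities so that its total momentum vanishes and $\mathcal L$ contains no processor or helper velocity. One further particle, the \emph{dump}, has mass 1 and a velocity of length one.

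The potentials are constructed together with a reference motion $\bar q$ of the main system. Let $\rho$ be large and
\[
\kappa:=\rho^{-200}.
\]
A \emph{window} is a time interval $[T,2T]$ with $\rho^{\ell_2}\le T\le\rho^{2\ell_2}$. Within a window we divide lengths and times by $T$. This leaves velocities, energies and the quantities $r^j|W^{(j)}(r)|$ unchanged.

Let $v_i$ be the reference velocities at $t=1$. For the members of a tight pair we take the velocity of its barycenter. We will have $\bar q_i(t)=tv_i+\cO(\kappa)$. The \emph{deviation} $z=(x,y)$ of a solution is defined by
\[
q-\bar q=x+ty,\qquad\dot q-\dot{\bar q}=y.
\]

A window will contain a bounded number of operations, each occupying an interval of fixed length. Between them the potentials are constant near the reference distances, so $z$ is constant. From now on, constants may depend on $d$ and on the state $m$ of the engine, and $\rho$ is large depending on these. Constants are uniform for helper velocities near their initial values. Each operation involves one of the sets $N_j$, and $z$ then refers to that set.

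\medskip\noindent{\bf Locking.}
A tight pair has size $\cO(1/T)$, which can be much smaller than $|z|$. In operations with a bound $|z|\le\delta$, where $\delta\ge\kappa/T$, we may treat the tight pairs as \emph{locked}. We then regard each as one particle, and divide every potential acting on it between its members in proportion to their masses.

These potentials will have first three derivatives $\cO(\kappa)$. The first order terms in the relative vector $\Xi$ cancel, so the total forces differ from those for a point particle by $\cO(T^{-2})$. This is negligible in all estimates below, as $1/T\le\kappa^{100}$. Furthermore $\ddot\Xi=\cO(\kappa|\Xi|)$. The reference value of $\Xi$ continues its free motion. So the \emph{inner deviation}, by which we mean that of $\Xi$, changes by $\cO(\kappa/T)$ per window.

If all deviations are at most $\kappa^{1/4}/T$, we may instead treat the members individually. Their mutual potential is then constant on the relevant range.

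\begin{lemma}[Steering]\label{lem:steer}
Prescribe smooth continuations of the reference paths of all particles other than the helpers. Assume that they are free near the ends of a time interval, and that $\|\bar q_i-tv_i\|_{C^4}=\cO(\kappa)$. One may also prescribe a central force of strength $\kappa s(t)$, with $s\in C_c^\infty$ fixed, between one of these particles and a particle with different $v_i$.

These data are realized by a potential for that pair and potentials between the helpers and the other particles. Their first three derivatives are $\cO(\kappa)$, and are supported on the distances traversed while a force is needed. The deviation changes by $\cO(\kappa|z|)$.
\end{lemma}
\Proof
For each particle $i$ other than a helper, choose $d$ helpers $h$ for which the vectors $v_i-v_h$ are independent. Write the force still needed on $i$ as a combination of the unit vectors from $\bar q_h$ to $\bar q_i$, with coefficients $s_{i,h}$. These are smooth functions of time and of the helpers' positions. Define the helpers' paths by Newton's equations with the reaction forces. They stay within $\cO(\kappa)$ of $tv_h$ in $C^4$.

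The distances $r_{i,h}(t)$ increase at speeds bounded below. So $W'_{i,h}(r_{i,h}(t)):=-s_{i,h}(t)$ defines the potentials up to constants, and the additional pair is treated in the same way. The derivative bounds follow from the chain rule, and the last claim from Gronwall's lemma.
\qed

The proof also shows that if the helpers supply a force of order $\kappa^2$ in $C^2$ to particle $i$, then the corresponding derivatives are $\cO(\kappa^2)$.

\subsection{Elementary gates}

We use the Poisson bracket in which corresponding components of $x_i$ and $y_i$ have bracket $1/m_i$. Consider a processor $\{i,i'\}$ whose reference is at relative rest, with $\bar q_i-\bar q_{i'}=re$, $|e|=1$ and $\kappa\le r\le C\kappa$. Then
\[
\xi:=\langle e,x_i-x_{i'}\rangle\qquad\text{and}\qquad\pi:=\langle e,y_i-y_{i'}\rangle
\]
satisfy $\{\xi,\pi\}=1$. By steering we can turn $e$ into any direction and increase $r$.

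\begin{lemma}[One processor]\label{lem:proc}
For $|z|\le\delta\le\kappa^{150}$, the following maps of $(\xi,\pi)$, extended by the identity, can be realized.
\begin{enumerate}
\item Any $A\in{\rm SL}(2,\bR)$ with $\|A\|\le C/\kappa$, with error $\cO(\kappa^{15}\delta)$.
\item The map $(\xi,\pi)\mapsto(\xi,\pi+F(\xi))$, with error $\cO(\rho^{-80}\delta)$, for any smooth $F$ with
\begin{equation}\label{F}
|F(0)|\le\rho^{10}\delta\qquad\text{and}\qquad|F'|\le\rho^{10}.
\end{equation}
\end{enumerate}
The potential added to the pair has compact support and satisfies $r^j|W^{(j)}|=\cO(\kappa)$ for $j\le2$. The reference axis and the motion of the reference midpoint are unchanged.
\end{lemma}
\Proof
\begin{enumerate}
\item {\em Time dependent forces.} We first allow a force on $\chi:=\xi+t\pi$ that is piecewise constant in time.

For Part 1 put $\omega:=\kappa^{-1/2}$. In the coordinates $(\omega^{1/2}\chi,\omega^{-1/2}\dot\chi)$, the required map between the ends of the interval has norm $\cO(\kappa^{-3/2})$. By the singular value decomposition it is a product of a rotation, a hyperbolic rotation and a rotation. These are produced by the forces $-\omega^2\chi$, $\omega^2\chi$ and $-\omega^2\chi$ in total time $\cO(|\log\kappa|/\omega)$. We fill the remaining time with one full period of a harmonic oscillator. The flow between any two times has norm $\cO(\kappa^{-2})$.

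For Part 2 we conjugate by a bounded shear from Part 1, so that $\chi$ takes the role of $\xi$ at a chosen time. Then we apply the force $\kappa^{-1/2}F(\chi)$ for a time $\kappa^{1/2}$. Meanwhile $\chi$ moves by $\cO(\kappa^{1/2}\rho^{10}\delta)$, so the error is $\cO(\kappa^{1/2}\rho^{20}\delta)=\cO(\rho^{-80}\delta)$.

\item {\em Removing the time dependence.} Put $w:=\kappa^{-3}\delta$. For each of the boundedly many forces $\varphi_k$ we reserve a \emph{slot} $[r_k-3w,r_k+3w]$, where the $r_k$ are distinct points of $r+\kappa^{120}\mathbb Z$ within $\cO(\kappa^{120})$ of $r$. On the slot we set $W(r_k+\chi):=-\int_0^\chi\varphi_k$, multiplied by a cutoff that equals one for $|\chi|\le2w$. Then $|W^{(j)}|\le Cw^{2-j}/\kappa$ for $j\le2$.

At each switching time we let the reference separation \emph{jump} to the next $r_k$. That is, we move both particles symmetrically within a time $\tau:=\kappa^{25}$. At the end we jump to a point of the same grid that carries no slot. As $\kappa^{120}\tau^{-4}\le\kappa$, Lemma \ref{lem:steer} applies. The slot potentials are ignored in the definition of the reference.

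\item {\em Errors.} Suppose that $|z|\le Cw\kappa$. Between jumps the separation is $r_k+\chi+\cO(w^2/\kappa)$, with direction $e+\cO(w/\kappa)$. So the force is correct up to $\cO(w^2/\kappa^2)$. During a jump, slots and helpers cause an error $\cO(\tau w/\kappa)$. The errors are amplified by at most $C\kappa^{-2}$. The total is $\cO(\kappa^{19}\delta)$, which also justifies the assumption on $z$.\qed
\end{enumerate}

The stated error also allows jumps across slots made for an amplitude up to $\kappa^{-2}\delta$. New slots are always placed beyond all separations reached before, and the pair finally comes to rest beyond its slots. Thus slots are entered and left only by jumps.

Let $x^p,y^p$ be the deviations of the barycenter of processor $p$. For a quadratic form $Q$, let $\exp(Q)$ be the time one map of its Hamiltonian flow.

\begin{lemma}[Coupling]\label{lem:couple}
Let $j$ be a particle with $v:=v^p-v_j\ne0$. For $|z|\le\delta\le\kappa^{155}$ one can realize
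\[
\exp\big(c\,\xi\,\langle e,x^p-x_j\rangle\big)\ \text{ if }e\perp v,\qquad
\exp\big(c\,\pi\,\langle e,y^p-y_j\rangle\big)\ \text{ if }e=v/|v|,
\]
with error $\cO(\kappa\delta)$, for some $c$ with $|c|\asymp1$.
\end{lemma}
\Proof
\begin{enumerate}
\item {\em A weak coupling.} Displace the reference of the member $i$ by $\kappa\phi(t)v/|v|$. In the first case $\phi\ge0$ is a bump function. In the second it increases from 0 to 1. Prescribe the force $\kappa s$ between $i$ and $j$, with $s:=2\ddot\phi$. The helpers then supply only $\cO(\kappa^2)$ to $i$.

Up to $\cO(\kappa^2)$, the Hessian of $V_{i,j}$ has eigenvalue $-\kappa\dot s/|v|$ along $v$ and $-\kappa s/(t|v|)$ perpendicular to $v$. We integrate in time, using $\int s\,dt=0$. The linearized flow is $M=\exp(\kappa Q)+\cO(\kappa^2)$, where
\[
2|v|\,Q=\Big(\int ts\,dt\Big)\big(2|y_{ij}^\parallel|^2-|y_{ij}^\perp|^2\big)-\Big(\int\frac st\,dt\Big)|x_{ij}^\perp|^2+Q'.
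\]
Here $x_{ij}=x_i-x_j$ and $y_{ij}=y_i-y_j$, and $Q'$ involves only $j$ and the helpers.

In the first case $\int ts\,dt=0$ and $\int s/t\,dt=4\int\phi\,t^{-3}dt>0$. So $Q$ does not contain $\pi$, and its part linear in $\xi$ is $c\,\xi\langle e,x^p-x_j\rangle$. In the second case $\int ts\,dt=-2$. So $Q$ does not contain $\xi$, and its part linear in $\pi$ is $c\,\pi\langle e,y^p-y_j\rangle$.

\item {\em Amplification.} Consider the first case, and let $D(\xi,\pi):=(\xi/\kappa,\kappa\pi)$. Conjugation by $D$ multiplies the entries of $M$ from $\xi$ to the other coordinates, and from those to $\pi$, by $1/\kappa$. It multiplies the entry from $\xi$ to $\pi$ by $\kappa^{-2}$, and enlarges no other entry. So $D^{-1}MD$ agrees with the desired map up to $\cO(\kappa)$, except for the entry from $\xi$ to $\pi$, which is $\cO(1/\kappa)$.

The new value of $\xi$ is $(1+\cO(\kappa))\xi$ plus other coordinates with coefficients $\cO(\kappa^2)$. Therefore a subsequent shear $\pi\mapsto\pi+c'\xi$, with $c'=\cO(1/\kappa)$, corrects the exceptional entry and changes the others by $\cO(\kappa)$.

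Lemma \ref{lem:proc} realizes $D$, as well as $D^{-1}$ followed by this shear. Its errors and the nonlinear terms are smaller than $\kappa\delta$, also after amplification. We put both groups of slots below the separation at which the coupling starts, since during the coupling the separation stays at or above that value.

In the second case we exchange $\xi$ and $\pi$. The separation then increases monotonically, and the second group of slots comes after it.\qed
\end{enumerate}

\subsection{General gates}

Translations of space and time, boosts and rotations map solutions to solutions. At the motion $tv_i$ their generators give the deviations
\[
\mathfrak g:=\{x_i=c+\tau v_i,\ y_i=c'+\Omega v_i\mid c,c'\in\bR^d,\ \tau\in\bR,\ \Omega^{\top}=-\Omega\}.
\]
Let $\Lambda(N_j)$ be the space of linear functionals of the deviation of $N_j$ that vanish on $\mathfrak g$. For a functional $\lambda$ define the vector $\lambda^\sharp$ by $\mu(\lambda^\sharp)=\{\lambda,\mu\}$ for all $\mu$, and set
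\[
G(\lambda,F):\ z\mapsto z+F(\lambda(z))\,\lambda^\sharp .
\]

\begin{prop}[Gates]\label{prop:gate}
Let $\lambda,\lambda'\in\Lambda(N_j)$ have bounded norm and $\{\lambda,\lambda'\}=1$, and let $F$ satisfy \eqref{F}. For $|z|\le\delta\le\kappa^{160}$, the map $G(\lambda,F)$ can be realized with error $\cO(\rho^{-80}\delta)$.
\end{prop}
\Proof
Call a linear map \emph{available} if it is a bounded product of the maps of Lemma \ref{lem:couple} and of bounded maps from Lemma \ref{lem:proc}.1. Steering the axes in between, we realize it with error $\cO(\kappa\delta)$.
\begin{enumerate}
\item As $e$ is arbitrary, all symmetric shears of the $2d$ relative coordinates of a processor are available. They generate the symplectic group of these coordinates. By conjugation, $c\xi$ and $c\pi$ in Lemma \ref{lem:couple} can therefore be replaced by any relative functional of that processor.

\item Fix canonical pairs $(\xi_p,\pi_p)$ of relative coordinates. Let $\Lambda_0\subseteq\Lambda(N_j)$ consist of the functionals commuting with $\xi_0$ and $\pi_0$. Let $\mathcal M$ be the set of $\mu\in\Lambda_0$ such that $\exp(c\,\xi_0\mu)$ is available for all $c$. It is a vector space, because $\exp(\xi_0\mu)\exp(\xi_0\mu')$ differs from $\exp(\xi_0(\mu+\mu'))$ by a map $\exp(c\,\xi_0^2)$.

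By Step 1, $\mathcal M$ contains the other relative coordinates of processor 0, and the functionals
\begin{equation}\label{list}
\langle e,x^p-x_k\rangle\quad(e\perp v^p-v_k),\qquad\langle v^p-v_k,\,y^p-y_k\rangle
\end{equation}
for $p=0$ and all particles $k$ with $v_k\ne v^p$. Taking the difference for the two members of another processor gives a nonzero relative functional of that processor. By conjugation we get all of them.

Now let $p\ne0$, and let $\mu$ be as in \eqref{list}, with $k$ not in processor 0. Conjugating $\exp(\xi_0\pi_p)$ by $\exp(\xi_p\mu)$ gives $\exp(\xi_0(\pi_p\pm\mu))$. So $\mu\in\mathcal M$.

\item Let $z$ be annihilated by $\mathcal M$, $\xi_0$ and $\pi_0$. All relative coordinates of the processors vanish. The $v^p$ form a nondegenerate simplex and $d\ge2$, so \eqref{list} forces $x^p=c+\tau v^p$ and $y^p=c'+\Omega v^p$. Subtract this element of $\mathfrak g$. For every other particle $k$, the nonzero vectors $v^p-v_k$ span $\bR^d$. Since $x_k$ is parallel and $y_k$ is perpendicular to all of them, both vanish. Thus $z\in\mathfrak g$, and $\mathcal M=\Lambda_0$.

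\item Write $\lambda=c\,\xi_0+c'\pi_0+\mu$ with $\mu\in\Lambda_0$. If $(c,c')$ is small, then $\mu$ has bracket close to one with the $\Lambda_0$-part $\mu'$ of $\lambda'$. Composition with $\exp(\xi_0\mu')$ then makes $|c|\asymp1$. So we may assume that $(c,c')$ is bounded away from zero. A map of $(\xi_0,\pi_0)$ takes $\lambda$ to $\pi_0+\mu$. Then $\exp(\pm\xi_0\mu)$ takes it to $\pi_0$, and a rotation takes it to $\xi_0$.

Hence $\lambda=\xi_0\circ A$ with $A$ available, and $G(\lambda,F)=A^{-1}G(\xi_0,F)A$. Lemma \ref{lem:proc}.2 completes the proof. For a given state of the engine the velocities range over a compact set, so the choices have uniformly bounded coefficients.\qed
\end{enumerate}

\section{A set of positive measure without asymptotic velocity}\label{sec:proof}

We follow a set of solutions carrying a finite measure. Between operations we may apply to each solution a small symmetry, depending measurably on the solution. We call this \emph{recentering}. As $\bar q_i=tv_i+\cO(\kappa)$, a recentering of size $\delta$ adds the corresponding element of $\mathfrak g$ to $z$, up to $\cO(\kappa\delta)$.

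Between operations, let $\cE$ be the energy of the main system in its center of mass frame, minus that of the reference. Then
\begin{equation}\label{defect}
\cE=\sum_im_i\langle v_i,y_i\rangle+\cO(\kappa|y|+T^{-2}).
\end{equation}
Steering, gates and recentering conserve $\cE$, since the solution and the reference pass the same changes of potential level.

\subsection{Three operations}

In this subsection $\delta\le\kappa^{200}$.

\begin{lemma}[Cooling]\label{lem:cool}
Let the deviations on $N_j$ be at most $\delta$. There is an operation on $N_j$ with the following effect. After a fraction $\cO(1/\rho)$ of the solutions is discarded and the rest is recentered, the deviations are at most $\delta/\rho$ on $N_{j+1}$ and $\cO(\rho^3\delta)$ on $N_j$.
\end{lemma}
\Proof
\begin{enumerate}
\item {\em Coordinates.} Suppose that $\lambda\in\Lambda(N_{j+1})$ commutes with all of $\Lambda(N_j)$. Then $\lambda^\sharp\in\mathfrak g$. It vanishes on $N_j\setminus N_{j+1}$, whose velocities span $\bR^d$ affinely, so $\lambda=0$. Hence for a basis $(\lambda_k)$ of $\Lambda(N_{j+1})$ there are $\mu_k\in\Lambda(N_j)$ with $\{\lambda_k,\mu_l\}=\delta_{kl}$.

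The relative coordinates of the storage pairs in $N_j\setminus N_{j+1}$ provide $2d|N_{j+1}|$ canonical pairs in $\Lambda(N_j)$. We assign one of them, $(\zeta_k,\zeta'_k)$, to each $k$. By projection we make all $\mu_l$ commute with these coordinates.

\item {\em Cutting.} Fix $k$ and omit this index. Put $h:=\rho^{-2}\delta$. Let $D(s)$ be the staircase $h\lfloor(s-s_0)/h\rfloor$, smoothed within $h/\rho$ of its jumps. Discard the solutions for which $\lambda(z)$ is within $2h/\rho$ of a jump. By averaging, there is an $s_0\in[0,h]$ for which their fraction is at most $4/\rho$.

Let $R$ be a smooth function with bounded derivative that equals $l\rho\delta$ within $\rho\delta/3$ of $l\rho\delta$, for all $l\in\mathbb Z$.

\item {\em Stacking.} Write $D_0:=D(\lambda(z))$ and $D_1:=\rho^3D_0\in\rho\delta\,\mathbb Z$. Initially $\lambda,\mu,\zeta,\zeta'$ have values $\cO(\delta)$. We apply six gates in the following order.
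\[
\begin{array}{ll}
G(\lambda,\rho^3D)&\text{adds $D_1$ to $\mu$,}\\
G(\mu,\rho^{-3}R)&\text{subtracts $D_0$ from $\lambda$,}\\
G(\mu+\zeta',-R)&\text{adds $D_1$ to $\lambda$ and to $\zeta$,}\\
G(\mu,R)&\text{subtracts $D_1$ from $\lambda$,}\\
G(\lambda+\zeta,-R)&\text{subtracts $D_1$ from $\mu$ and from $\zeta'$,}\\
G(\zeta,R)&\text{adds $D_1$ to $\zeta'$.}
\end{array}
\]
Indeed, the argument of $R$ is always $D_1+\cO(\delta)$. Deviations remain $\cO(\rho^3\delta)$. The errors $\cO(\rho^{-77}\delta)$ are not amplified, as $D$ and $R$ are constant near the values that occur.

The net effect is the translation by $D_0\mu^\sharp-D_1(\zeta')^\sharp$. It makes $\lambda=\cO(h)$, preserves the other $\lambda_l$ and the other storage coordinates, and changes the $\mu_l$ by $\cO(\delta)$. So we can treat all $k$ in turn. In the end the deviation of $N_{j+1}$ is $\cO(\delta)$ and lies within $\cO(h)$ of $\mathfrak g$. Recentering removes its $\mathfrak g$-part.\qed
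\end{enumerate}

\begin{lemma}[Squeezing]\label{lem:squeeze}
Let $\delta\ge\kappa/T$ bound the deviation of the main system, with tight pairs locked. After an operation and a recentering,
\[
|x|\le C\rho^{10}\delta\qquad\text{and}\qquad|y|\le C(\rho^{-10}\delta+|\cE|).
\]
\end{lemma}
\Proof
Let $\mathfrak s$ be the space of configurations $(c+\tau v_i+\Omega v_i)_i$. The components of $x$ and $y$ in an orthonormal basis of $\mathfrak s^\perp$, for the mass metric, are canonical pairs in $\Lambda(N_0)$. To each pair we apply $\operatorname{diag}(b,1/b)$ with $b:=\rho^{10}$. Because
\[
\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1/b&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}=\begin{pmatrix}0&b\\-1/b&0\end{pmatrix},
\]
this takes six gates with linear $F$, and the total error is $\cO(\rho^{-50}\delta)$. Recentering removes the terms $c+\Omega v_i$ from $y$. Then $y_i=\tau v_i+\cO(\rho^{-10}\delta)$, and \eqref{defect} bounds $\tau$.
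\qed

The dump removes the remaining obstacle $\cE$. Its own motion need not be known precisely.

\begin{lemma}[Removing energy]\label{lem:energy}
Let $\delta=\rho^{-\ell_1}$ bound the deviation of the main system at the start of a window, with tight pairs locked. Suppose that the distance of the dump from the origin stays within $10^{-2}$ of $t$. Then by time $t=1.6$ one can achieve $|z|\le\delta^{1/4}$ and $|\cE|\le\rho^{-9}\delta$.
\end{lemma}
\Proof
\begin{enumerate}
\item {\em Measurement.} The functional $\lambda:=\sum m_i\langle v_i,y_i\rangle$ belongs to $\Lambda(N_0)$ and commutes with $\xi_0$ and $\pi_0$. The gates $G(\xi_0+\lambda,\rho^{10}{\rm id})$ and $G(\xi_0,-\rho^{10}{\rm id})$ produce $\pi_0=\rho^{10}\cE+\cO(\delta)$, with $|z|=\cO(\rho^{10}\delta)$. Steer the axis of processor 0 into the direction defining $\xi_0$, and the marker to its midpoint.

Using only Lemma \ref{lem:proc}.1, rotate $\pi_0$ into $\xi_0$ and apply $\operatorname{diag}(1/\kappa,\kappa)$ a bounded number of times. We stop when the total gain $g$ satisfies $\hat\delta:=g\delta\in[\kappa\delta^{1/3},\delta^{1/3}]$. Then
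\[
\xi_0=g\,\big(\cE+\cO(\rho^{-10}\delta)\big),
\]
and all other coordinates are $\cO(\kappa^{15}\hat\delta)$. This is completed by $t=1.1$. Let $r$ be the reference separation at that time.

\item {\em Exchange.} Put $\eta:=-1/(2rg)$. Let $W(s):=\eta s^2\psi(s)$, where the cutoff $\psi$ is supported in $[1.2,1.4]$ and equals one on $[1.25,1.35]$. The dump interacts by $W$ with both members of processor 0, and by $-2W$ with the marker. Where $\psi=1$, the interaction energy is
\[
\eta\big(\tfrac12|\Xi|^2+2|q_{\rm dump}-q_{\rm mid}|^2-2|q_{\rm dump}-q_{\rm marker}|^2\big),
\]
with $\Xi$ the relative vector and $q_{\rm mid}$ the midpoint of the processor.

During $[1.29,1.31]$ we apply $A=-{\rm id}$ and return to the reference separation $r$. After $t=1.5$ we jump beyond the slots. Since $|\eta|\le\kappa^{-2}\delta^{2/3}$, the dump changes $z$ by $\cO(\kappa^{-2}|\eta|)=\cO(\kappa^{15}\hat\delta)$.

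\item {\em Work.} The midpoint and the marker have velocities $\cO(\kappa^{15}\hat\delta)$ throughout the interaction. Outside $[1.29,1.31]$ the same holds for $\dot\Xi$. During that interval, $|\Xi|$ changes from $r+\xi_0$ to $r-\xi_0$, up to $\cO(\kappa^{15}\hat\delta)$. So the work done on the main system is
\[
2\eta r\xi_0+\cO(|\eta|\kappa^{15}\hat\delta)=-\cE+\cO(\rho^{-10}\delta).
\]
Its total momentum is $\cO(\delta+|\eta|)$, so the kinetic energy of its center of mass is negligible.\qed
\end{enumerate}

\subsection{Proof of Theorem A}

\begin{enumerate}
\item {\em The cascade.} Suppose that in a window the main system has deviation at most $\delta\in[T^{-1/2},\kappa^{201}]$, and inner deviation $\cO(\kappa^{2/3}/T)$. Apply Lemma \ref{lem:cool} for $j=0,\dots,J-1$, with $\delta_j:=\rho^{-j}\delta$. Keep the tight pairs locked until $\delta_j\le\rho\kappa^{1/2}/T$ for the first time. The inner deviation is then smaller than $\delta_j$, and we treat their members individually.

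At the end we steer the reference of the tight pairs to relative rest. The main system now has deviation at most $\rho^4\delta$, and the core has deviation at most $\rho^{-32\ell_2}$.

\item {\em Epochs.} An epoch with parameter $\rho$ consists of the windows starting at $T_k:=\rho^{\ell_2+20k}$, for $0\le k\le\ell_1$. Our induction hypothesis at $T_0$, in the units of the first window, is the following:
\begin{itemize}
\item $|\bar q_i(1)-v_i|\le\kappa$, and each processor rests beyond its earlier slots, with separation at most $\kappa$;
\item the deviation is at most $\delta_*:=\rho^{-\ell_1}$, and the inner deviation is at most $\kappa^{2/3}/T_0$.
\end{itemize}
At the beginning and end of each window we increase the separations of the processors by $\kappa$. In the first window we begin with Lemma \ref{lem:energy}. In every window we run the cascade. For $k<\ell_1$ we then lock the tight pairs and apply Lemma \ref{lem:squeeze}.

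Passing to the next window divides $x$ and the reference offsets $\bar q_i-t\dot{\bar q}_i$ by $\rho^{20}$, and leaves $y$ unchanged. So a bound $\delta$ before the cascade becomes
\[
C(\rho^{-6}\delta+|\cE|)\le\max(\rho^{-5}\delta,\ \rho^{-8}\delta_*).
\]
The inner deviation is $\cO(\kappa/T_k)\le\kappa^{2/3}/T_{k+1}$. Starting from $\delta_*^{1/4}$, we reach $\rho^{-8}\delta_*$ by the last window. After its cascade the deviation is at most $\rho^{-4}\delta_*$.

\item {\em Firing.} The next epoch starts at $T':=\rho^{500}T_{\ell_1}\le\rho^{2\ell_2}$. Its parameter is
\[
\rho'=\rho^{1+(20\ell_1+500)/\ell_2},\qquad\text{so that}\qquad(\rho')^{-\ell_1}\ge\rho^{-3}\delta_*.
\]
If the engine is left alone, the induction hypothesis therefore holds at $T'$.

Alternatively, at the end of the last window we steer the tight pairs to the data of Proposition \ref{prop:fire}. In unscaled units the engine has deviation $\cO(\rho^{-30\ell_2})=\cO((T')^{-15})$. At time $T'$ this has become $\cO((T')^{-5})$, and the scaled offsets are $\cO(\rho^{-499})$. So the induction hypothesis holds again, with the engine in its next state.

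\item {\em Choice of parameters.} Choose $\rho_m$ so large that for $\rho\ge\rho_m$ all estimates hold in state $m$, and the constants accumulated in an epoch are at most $\rho^{1/2}$. In state $m$ we fire at the end of the first epoch with $\rho\ge\max(\rho_m,\rho_{m+1})$. As $\rho\to\infty$, there are infinitely many firings.

We start with a small ball around the reference state, dump included, and with Lebesgue measure on it. If the first $\rho$ is large, then always $\rho'\ge2\rho$, and $\sum\rho^{-1/2}$ over all epochs is as small as we wish. This sum bounds the discarded fraction, the total size of the recenterings, and the changes in velocity of the helpers and the dump. So the assumptions on the helpers and the dump persist, and a set of positive measure is never discarded.

\item {\em There are no unintended interactions.} The long-range potentials of a window at time $T$, other than slots, are nonconstant only at distances $\asymp T$. The distances of the pairs concerned increase, except possibly during a firing, at times $\asymp\rho T$. By the choice of $\mathcal L$ they are then $\asymp\rho T$, which lies between the ranges of consecutive windows. So each range is crossed once, at the intended time.

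Between windows a processor stays in a gap between its slots, because its deviation is much smaller than that gap. The tight pairs stay where their potentials are constant, by Step 2 and Proposition \ref{prop:fire}. In particular, potentials added later do not alter the earlier motion.

\item {\em Admissibility.} Normalize the potentials to vanish at infinity. They are smooth, as their derivatives are locally finite sums. An epoch contributes $\cO(\kappa)\le\rho^{-199}$ to $r|W'|$, to $r^2|W''|$ and to the variation of $W$, at distances $r\le\rho^{2\ell_2}$. These bounds decrease geometrically from epoch to epoch. So the long-range estimates hold with $\vep=10^{-12}$. Near zero the potentials are constant, except for those of the engine. Thus $V$ is of type $(5/3,10^{-12})$.

\item {\em Conclusion.} The time translations used up to a window at time $T$ total at most $T/2$. So the surviving solutions exist for all positive times, if we allow particles whose potential is constant near zero to coincide. Such coincidences have codimension $d\ge2$. They occur for a null set of solutions, which we remove.

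In a window in state $m$ we have $\|q\|/t\ge cu_m-C$, with constants independent of $m$. So the surviving solutions lie in $\NAV$, and $\|q\|/t\to\infty$ by von Zeipel's theorem.

Finally add a Kepler pair that does not interact with the other particles. Its energy takes all real values, so Fubini's theorem gives positive Liouville measure on every $\Sigma_E$. We have used $5^J(3d+10)+3$ particles, with $J$ independent of $d$. Larger $n$ are obtained by adding free particles.\qed
\end{enumerate}

\end{document}
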